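\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\boldsymbol U}
\newcommand{\x}{\boldsymbol x}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ur}{\underline r}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Conservation laws across the origin and cavitation]{Conservation Laws across the Origin and Cavitation for Spherically Symmetric Solutions of the Full Compressible Navier--Stokes Equations}
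\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global spherically symmetric weak solutions of the full compressible Navier--Stokes equations with constant coefficients in $\R^n$, $n\ge2$, for large data of finite relative entropy. The solutions are defined on the whole space, including a possible central vacuum. They satisfy the mass and momentum equations in the sense of distributions. They also satisfy the energy equation across the vacuum interface, and no energy is lost at the origin. The volume of the vacuum is an $H^1_{\loc}$ function of time and tends to zero as $t\to\infty$. The main tool is a weighted estimate that holds up to the origin, obtained by testing the energy balance of a ball with the energy it contains. We also show that the vacuum cannot be excluded in this class. When the bulk viscosity vanishes, there are finite-entropy data with density bounded away from zero for which a weak solution opens a vacuum ball at once.
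\end{abstract}
\maketitle

\section{Introduction}

The density $\rho$, velocity $\U$ and specific internal energy $e$ of a viscous, heat-conducting ideal polytropic gas in $\R^n$, $n\ge2$, satisfy
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\dv(\rho\U)=0,\\
\partial_t(\rho\U)+\dv(\rho\U\otimes\U)+\nabla P=\dv\mathbb S(\U),\\
\partial_t(\rho E)+\dv\big((\rho E+P)\U\big)=\dv\big(\mathbb S(\U)\U\big)+\kappa\Delta e .
\end{cases}
\end{equation}
Here $E=e+\frac12|\U|^2$, $P=b\rho e$ with $b=\gamma-1>0$, and $\mathbb S(\U)=\mu(\nabla\U+\nabla\U^\top)+\lambda\dv\U\,\mathbb I$. The coefficients are constants with
\begin{equation}\label{coef}
\mu>0,\qquad \zeta:=\lambda+\tfrac2n\mu\ge0,\qquad\kappa>0 .
\end{equation}
We consider the Cauchy problem with far-field state $(1,0,1)$ for spherically symmetric flow, in which $\rho$ and $e$ depend on $(r,t)$, $r=|\x|$, and $\U=u(r,t)\x/r$. Put $m=n-1$, $\beta=2\mu+\lambda$, $\mathrm dV=r^m\dd r$, and
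\[
\omega=u_r+\frac{mu}r,\qquad\sigma=u_r-\frac ur,\qquad F=\beta\omega-P,\qquad\cD=\zeta\omega^2+\frac{2m\mu}n\sigma^2 .
\]
For smooth flow, \eqref{NS} becomes
\begin{equation}\label{rad}
\rho_t+u\rho_r+\rho\omega=0,\qquad\rho(u_t+uu_r)=F_r,\qquad\rho(e_t+ue_r)=\kappa\Delta e+\cD-P\omega .
\end{equation}

In one dimension, large data lead to global solutions with density bounded above and below \cite{KS}, and weak solutions do not develop vacuum \cite{HS}. In several dimensions, the large-data theories of Lions \cite{L} and Feireisl \cite{F} do not cover \eqref{NS} with constant coefficients. Symmetric flow outside a solid ball is globally regular \cite{FB,J} and tends to equilibrium \cite{Li}. When the origin is included, smooth solutions in $\R^3$ can implode. This was shown by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} for isentropic flow and recently by Gu--Huang \cite{GH} for \eqref{NS}. A global theory must therefore deal with weak solutions.

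Symmetric weak solutions including the origin were obtained by Hoff \cite{H} for isothermal flow and by Jiang--Zhang \cite{JZ} for isentropic flow. For \eqref{NS}, they were obtained by Hoff--Jenssen \cite{HJ} in a ball and by Chen--Huang--Zhu \cite{CHZ} in $\R^n$. The solutions of \cite{HJ,CHZ} live in a fluid region $\{|\x|>\ur(t)\}$ that may surround a vacuum ball. Three questions remained.
\begin{enumerate}
\item[(a)] \emph{Does the momentum equation hold across the origin and the vacuum?} In \cite{HJ,CHZ}, the viscous term is identified there only as a limit along approximate solutions. The question is posed in \cite[Remark 2.1]{CHZ}. Jiang--Jiang--Yin \cite{JJY} gave a positive answer in a two-dimensional disc, using the critical Sobolev embedding in the plane.
\item[(b)] \emph{Is energy conserved?} In these three papers the energy equation is obtained only inside the fluid region. Energy could be lost at the origin; see \cite[Theorem 1.1(f)]{JJY}.
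\item[(c)] \emph{Can $\ur$ be positive?} This is recorded as open in \cite{HJ,JJY}. Xin--Yuan \cite{XY} excluded the formation of vacuum away from the centre. Germain--Iwabuchi \cite{GI} constructed self-similar solutions of infinite energy whose density vanishes at one point. For certain density-dependent viscosities, cavitation is known not to occur \cite{CZZ}.
\end{enumerate}

We answer (a) and (b) positively for all $n\ge2$ and all coefficients \eqref{coef}, under weaker hypotheses on the data than those of \cite{CHZ}. We answer (c) positively, for weak solutions of finite entropy, when $\zeta=0$. For bounded initial density, or for $\zeta>0$, we leave (c) open.

The obstacle in (a) and (b) is that the entropy controls $\nabla\U$ only in the combination $\cD/e$, while the energy does not control $e$ where the density is small. We get around this by using the energy $\cE(r,t)$ contained in the ball of radius $r$. Multiplying its balance law by $r^m(1+\cE)$ bounds $|\x|^{n-2}E$, with no factor of $\rho$, and $|\x|^{2n-2}\rho E^2$ in $L^1$ up to the origin. The first bound is just strong enough for a virial argument with a logarithmic cut-off, which excludes concentration of energy. For (c), we use a cold and very dense core that moves outwards almost freely. Near its inner edge the motion is a uniform expansion, which produces no viscous stress when $\zeta=0$.

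Several ingredients are borrowed. The approximation by annuli, the entropy estimate and the use of particle paths follow \cite{HJ,CHZ}. The representation formula for the specific volume is from \cite{KS,J}. Our multiplier is related to the $H^{-1}$ duality estimate for diffusion equations \cite{PS}, and virial arguments against concentration are standard, cf.\ \cite{JZ}. The construction for (c) follows the pattern of Fuchsian reduction \cite{K}.

The results are stated in \S\ref{s:main}. In \S\ref{s:reform} we set up the approximate problems, in \S\ref{s:apriori} we prove the uniform estimates, and in \S\ref{s:limit} we pass to the limit. The cavitating solution is constructed in \S\ref{s:cav}.

\section{Whole-Space Solutions and Main Theorems}\label{s:main}

Let $\psi(z)=z-1-\log z$ and $G(z)=1-z+z\log z$. The relative entropy is
\[
\cH(t)=\int_0^\infty\Big(\rho\big(\tfrac12u^2+\psi(e)\big)+bG(\rho)\Big)\dd V .
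\]
We assume only that the symmetric initial data $(\rho_0,u_0,e_0)$ satisfy
\begin{equation}\label{data}
\cH(0)<\infty,\qquad\rho_0,\ \rho_0^{-1}\in L^\infty_{\loc}\big((0,\infty)\big).
\end{equation}
For $0<T\le\infty$, set $\Omega_T=\R^n\times[0,T)$ and $\Omega_T^*=\Omega_T\setminus\{\x=0\}$.

\begin{definition}\label{def}
A symmetric triple $(\rho,\U,e)$, defined almost everywhere in $\Omega_T$ with $e>0$, is a \emph{whole-space weak solution} if the following hold.
\begin{enumerate}
\item[(i)] There is a continuous $\ur\ge0$ such that $\rho>0$ in $\cF=\{|\x|>\ur(t)\}$ and $\rho=0$ in the \emph{cavity} $\{|\x|<\ur(t)\}$. Moreover,
\[
\rho,\ \rho E,\ \U\in L^1_{\loc}(\Omega_T),\qquad e,\ \rho E|\U|,\ |\U|^2,\ |\nabla\U|^2\in L^1_{\loc}(\Omega_T^*).
\]
\item[(ii)] For all $\Phi\in C_c^\infty(\Omega_T)$ and $\Psi\in C_c^\infty(\Omega_T;\R^n)$,
\begin{gather*}
\iint\rho(\Phi_t+\U\cdot\nabla\Phi)+\int\rho_0\Phi(\cdot,0)=0,\\
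\iint\big(\rho\U\cdot\Psi_t+\rho\U\otimes\U:\nabla\Psi+P\dv\Psi+\U\cdot\dv\mathbb S(\Psi)\big)+\int\rho_0\U_0\cdot\Psi(\cdot,0)=0 .
\end{gather*}
\item[(iii)] For all $\Phi\in C_c^\infty(\Omega_T)$ with $\nabla\Phi=0$ near $\{\x=0\}$,
\[
\iint\Big(\rho E\Phi_t+\big((\rho E+P)\U-\mathbb S(\U)\U\big)\cdot\nabla\Phi+\kappa e\Delta\Phi\Big)+\int\rho_0E_0\Phi(\cdot,0)=0 .
\]
\item[(iv)] For almost every $t$,
\[
\cH(t)+\int_0^t\!\!\int_{\ur(s)}^\infty\Big(\frac{\cD}e+\kappa|\partial_r\log e|^2\Big)\dd V\dd s\le\cH(0).
\]
\end{enumerate}
\end{definition}

In (iii), $\Phi$ need not vanish at the origin. Thus the energy in a ball changes only through the flux across its boundary.

\begin{theorem}[Global existence]\label{thm1}
Let $n\ge2$, and assume \eqref{coef} and \eqref{data}. Then there is a whole-space weak solution on $\Omega_\infty$ with the following properties. Here $I\subset[0,\infty)$ is any interval of length at most one, and the constants do not depend on $I$.
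\begin{enumerate}
\item[(i)] $\ur(0)=0$, $\ur\le C$, and $\int_I|(\ur^n)'|^2\dd t\le C$. In the cavity,
\begin{equation}\label{hole}
u=\frac{\ur'}{\ur}\,r,\qquad e=e(\ur(t)+,t)+\frac{n\zeta}{2\kappa}\Big(\frac{\ur'}{\ur}\Big)^2(\ur^2-r^2).
\end{equation}
\item[(ii)] For $L>0$ and $0<\delta<\frac12$,
\[
\int_I\!\int_{|\x|<L}\big(|\x|^{n-2}E+|\x|^{2n-2}\rho E^2\big)\le C(L),\qquad
\int_I\!\int_{|\x|<\delta}\rho E\le\frac C{|\log\delta|^{1/2}} .
\]
\item[(iii)] On each annulus $\delta<|\x|<L$, whether or not it meets the cavity, $\rho\le C(\delta,L)$ and $\int_I\int|\nabla\U|^2\le C(\delta,L)$. Also $\rho^{-1}\in L^\infty_{\loc}(\cF)$.
\item[(iv)] As $t\to\infty$, $\ur(t)\to0$, $\rho(\cdot,t)\to1$ in distributions, and
\[
\int_t^{t+1}\!\!\int_{|\x|<L}\rho\big(|\U|^2+|e-1|\big)\to0\qquad\text{for every }L.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Cavitation]\label{thm2}
Let $n\ge2$, $\gamma>1$, $\mu,\kappa>0$ and $\zeta=0$. There are data satisfying \eqref{data}, smooth away from the origin and equal to $(1,0,1)$ for large $r$, with $\inf\rho_0>0$ and $u_0,e_0$ bounded, for which some whole-space weak solution on $\Omega_T$, $T>0$, has
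\[
\ur(t)=t+O(t^2)\qquad\text{as }t\searrow0 .
\]
For this solution, $\U$ and $e$ are bounded, $\nabla\U\in L^2_{\loc}(\Omega_T)$, and the energy equation holds for every $\Phi\in C_c^\infty(\Omega_T)$.
\end{theorem}

\begin{remark}
Theorem 2.1 of \cite{CHZ} assumes in addition that $\rho_0$, $\rho_0^{-1}$, $e_0^{-1}$ are bounded and that $\rho_0-1$, $u_0^2$, $e_0-1\in L^2(\R^n)$. It gives an upper semi-continuous interface, and its estimates depend on the length of the time interval. Its interior regularity estimates concern the same annular problems as ours, so they remain available under its hypotheses. We do not use them.
\end{remark}

\begin{remark}
Let $\chi_\delta=\chi(|\x|/\delta)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. By Theorem \ref{thm1}(ii), $\delta^{-1}\int_I\int_{\delta<|\x|<2\delta}|\U|\to0$. An integration by parts therefore gives
\[
\iint\U\cdot\dv\mathbb S(\Psi)=-\lim_{\delta\to0}\iint\chi_\delta\,\mathbb S(\U):\nabla\Psi .
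\]
This identifies the viscous term as asked in \cite[Remark 2.1]{CHZ}, with the integral taken as a principal value. We do not claim that $\nabla\U$, or the energy flux, is absolutely integrable at the origin.
\end{remark}

\begin{remark}
Theorem \ref{thm2} shows that the one-dimensional non-formation of vacuum \cite{HS} does not extend to finite-entropy weak solutions for $n\ge2$. Near the origin our data are
\begin{equation}\label{example}
\rho_0=\frac{2}{r^n|\log r|^3},\qquad u_0=1+\frac1{|\log r|^2},\qquad e_0=r^n .
\end{equation}
They are covered by Theorem \ref{thm1} but not by \cite{CHZ}. Uniqueness is unknown, so we do not assert that the two theorems produce the same solution. If $\zeta>0$, an expanding cavity carries the stress $n\zeta\ur'/\ur$ and heats the gas, and our construction does not apply.
\end{remark}

\section{Main Strategy and Reformulation}\label{s:reform}

In \S\ref{s:reform}--\S\ref{s:limit}, $C$ depends only on the data, the coefficients, $n$ and any displayed arguments.

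\subsection{Main strategy}
We solve \eqref{rad} on annuli that exhaust $\R^n\setminus\{0\}$ and prove estimates that hold up to the inner wall. We pass to the limit in the mass coordinate. The velocity in the cavity is the weak limit of the approximate velocities. The internal energy there is \emph{defined} by \eqref{hole}, and we verify afterwards that the energy equation holds across the interface.

\subsection{The approximate problems}
For $j\ge2$, replace the data by $(1,0,1)$ outside $[1/j,j]$. Inside this interval, truncate $u_0$ to $[-j,j]$ and $e_0$ to $[1/j,j]$. These changes do not increase the integrand of $\cH$. Mollifying on a small enough scale gives smooth data on $[a_j,R_j]=[1/(2j),2j]$, constant near both ends, such that:
\begin{itemize}
\item $\cH_j(0)\to\cH(0)$;
\item the initial values of $\rho_j$, $\rho_ju_j$, $\rho_jE_j$ converge in $L^1((0,L),\mathrm dV)$ for every $L$;
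\item $\rho_j(\cdot,0)^{\pm1}$ is bounded on compact subsets of $(0,\infty)$, uniformly in $j$.
\end{itemize}
For such data, \eqref{rad} with $u=e_r=0$ at both ends has a unique global classical solution with $\rho,e>0$; see \cite{FB,J} and \cite[Theorem 3.2]{CHZ}. We drop the index $j$ until \S\ref{s:limit} and always take $j$ large.

\subsection{Lagrangian coordinates and the entropy estimate}
Let $x=\int_a^r\rho\dd V$ be the mass coordinate and $r(x,t)$ the particle path. Put $v=1/\rho$ and $V=r^n/n$. A function with argument $(x,t)$ is evaluated on the path. With time derivatives taken at fixed $x$,
\begin{equation}\label{lag}
V_x=v,\quad V_t=r^mu,\quad u_t=r^mF_x,\quad\beta v_t=Fv+be,\quad e_t=\kappa(r^me_r)_x+v(\cD-P\omega).
\end{equation}
The usual entropy identity reads
\begin{equation}\label{ent}
\int\Big(\frac{u^2}2+\psi(e)+b\psi(v)\Big)\dd x+\int_0^t\!\!\int\Big(\frac\cD e+\kappa\frac{e_r^2}{e^2}\Big)\dd V\dd s=\cH_j(0)\le C .
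\end{equation}
We combine it with $z+|\log z|\le C(1+\psi(z))$ and Jensen's inequality. For all $x$, $X$ and $t$,
\begin{equation}\label{basic}
\begin{gathered}
r_*(x)\le r(x,t)\le C(1+x),\qquad\int_0^xE\dd y\le C(1+x),\\
\int_X^{X+1}(v+E+|\log e|)\dd y\le C,\qquad\int_X^{X+1}v\dd y\ge C^{-1}.
\end{gathered}
\end{equation}
Here $r_*$ is positive for $x>0$, increasing, unbounded, and independent of $j$ and $t$. In particular, $\{r\le L\}\subset\{x\le X\}$ for some $X=X(L)$.

\subsection{Radial weak forms}
Averaging over the orthogonal group reduces Definition \ref{def} to test functions $\Phi=\phi(r,t)$ and $\Psi=\varphi(r,t)\x/r$, with $\phi$ even and $\varphi$ odd in $r$. Write $\dv\varphi=\varphi_r+m\varphi/r$ and
\[
W=\kappa e+\tfrac\beta2u^2,
\]
which is comparable to $E$. The momentum and energy equations become
\begin{gather}
\iint\big(\rho u\varphi_t+\rho u^2\varphi_r+P\dv\varphi+\beta u(\dv\varphi)_r\big)\dd V\dd t+\int\rho_0u_0\varphi(\cdot,0)\dd V=0,\label{M}\\
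\iint\Big(\rho E\phi_t+(\rho E+P)u\phi_r+W\Delta\phi-m\lambda\frac{u^2}r\phi_r\Big)\dd V\dd t+\int\rho_0E_0\phi(\cdot,0)\dd V=0 .\label{E}
\end{gather}
The approximate solutions satisfy \eqref{M}, and its version on any time interval, whenever $\varphi(a,t)=0$.

\section{The A-Priori Estimates}\label{s:apriori}

\begin{theorem}\label{apriori}
Let $X\ge1$, and let $I$ be a time interval of length at most one. The following hold uniformly in $j$ and $I$.
\begin{enumerate}
\item[(i)] We have
\[
\sup_{0\le x\le X}\int_I(r^{2m}E)(x,t)\dd t+\int_I\!\int_0^Xr^{2m}E^2\dd x\dd t+\int_I\!\int_a^{r(X,t)}r^{2m-1}E\dd r\dd t\le C(X).
\]
\item[(ii)] For $\delta,\ve\in(0,\frac12)$,
\[
\int_I\!\int_a^\delta\rho E\dd V\dd t\le C|\log\delta|^{-1/2},\qquad\int_I\!\int_0^\ve E\dd x\dd t\le C|\log\ve|^{-1/2}.
\]
\item[(iii)] $v+v^{-1}\le C(\ve,X,T)$ on $[\ve,X]\times[0,T]$. For $\delta\le r\le L$ and all $t$, $\rho\le C(\delta,L)$. Moreover,
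\[
\int_I\!\int_\delta^L(u^2+u_r^2+P^2)\dd r\dd t\le C(\delta,L).
\]
\item[(iv)] Let $\eta(r)\ge0$ be smooth and nondecreasing, zero near $r=0$ and constant for large $r$. For $0<x<y\le X$ and $M>0$,
\[
\int_I\big(\eta r^m(e-M)_+\big)(x,t)\dd t\le\int_I\big(\eta r^m(e-M)_+\big)(y,t)\dd t+C(\eta,X)\sup_{t\in I}\big(r(y,t)-r(x,t)\big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

\subsection{Weighted estimates up to the origin}

\begin{proof}[Proof of Theorem \ref{apriori}{\rm(i)}]
Let $\cE(r,t)=\int_a^r\rho E\dd V$. Integrating the energy equation from the wall gives, at fixed $r$,
\begin{equation}\label{flux}
\partial_t\cE=r^m\Big(W_r+m\lambda\frac{u^2}r-(\rho E+P)u\Big).
\end{equation}
Let $\chi(y)$ equal $1$ on $[0,X]$, decrease linearly to $0$ on $[X,X+1]$, and vanish afterwards. We regard $\chi$ as a function of the mass coordinate, so that $\partial_r\chi=\chi'\rho r^m$ and $\partial_t\chi=-\chi'\rho ur^m$ at fixed $r$.

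Fix $x\in[0,X]$. Multiply \eqref{flux} by $\chi^2r^m(1+\cE)$, integrate in $r$ over $r>r(x,t)$, and integrate the term $W_r$ by parts. We use $\partial_r\cE=\rho Er^m$ and the identity
\[
2mW-m\lambda u^2=2m(\kappa e+\mu u^2).
\]
With $\Gamma=\cE+\frac12\cE^2$, the result is
\begin{align*}
&\ddt\int_{r(x,t)}^\infty\chi^2\Gamma\dd V+\big(r^{2m}(1+\cE)W\big)(x,t)+\int_x^\infty\chi^2r^{2m}EW\dd y\\
&\qquad+2m\int_{r(x,t)}^\infty\chi^2r^{2m-1}(1+\cE)(\kappa e+\mu u^2)\dd r\\
&=-(r^mu\Gamma)(x,t)-\int_x^\infty\chi^2r^m(1+\cE)(E+be)u\dd y-2\int_X^{X+1}\chi\chi'\big(r^mu\Gamma+r^{2m}(1+\cE)W\big)\dd y .
\end{align*}
By \eqref{basic}, $r$ and $\cE$ are at most $C(X)$ on the support of $\chi$. Hence the differentiated integral and the last term are bounded by $C(X)$. By Young's inequality, the other two terms on the right are at most
\[
\tfrac12(r^{2m}W)(x,t)+\frac12\int_x^\infty\chi^2r^{2m}EW\dd y+C(X)\Big(1+\int_0^{X+1}u^2\dd y\Big).
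\]
Integration over $I$ gives the first bound for every $x$. The choice $x=0$ gives the other two.
\end{proof}

Since $V_t=r^mu$, part (i) implies
\begin{equation}\label{holder}
\int_I|V_t(x,t)|^2\dd t\le C(X)\qquad\text{for }0\le x\le X .
\end{equation}

\subsection{Non-concentration of energy}

\begin{proof}[Proof of Theorem \ref{apriori}{\rm(ii)}]
Let $\Lambda=|\log\delta|$. Choose $\eta(r)\in[0,1]$ with $\eta=1$ on $[0,\delta]$, $\eta=0$ on $[\sqrt\delta,\infty)$, and $|r\eta'|+|r^2\eta''|\le C/\Lambda$. A fixed smooth function of $\log r/\log\delta$ will do.

Test the momentum equation on $I$ with $\varphi=(r-a^nr^{-m})\eta$, which vanishes at $r=a$. For $r\ge a$ we have
\[
|\varphi|\le\sqrt\delta,\qquad\varphi_r\ge\eta-\frac C\Lambda,\qquad\dv\varphi\ge n\eta-\frac C\Lambda,\qquad|(\dv\varphi)_r|\le\frac C{\Lambda r}\mathbf 1_{[\delta,\sqrt\delta]} .
\]
Together with \eqref{basic}, this gives
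\[
\int_I\!\int_a^\delta(\rho u^2+nP)\dd V\dd t\le C\sqrt\delta+\frac C\Lambda+\frac C\Lambda\int_I\!\int_{\max\{a,\delta\}}^{\sqrt\delta}r^m|u|\,\frac{\mathrm dr}r\dd t .
\]
By the Cauchy--Schwarz inequality and (i), the last double integral is at most $C\Lambda^{1/2}$. This proves the first bound.

For the second, split $(0,\ve)$ according to whether $r<\delta$, and use (i) where $r\ge\delta$:
\[
\int_I\!\int_0^\ve E\dd x\dd t\le C|\log\delta|^{-1/2}+C\delta^{-m}\ve^{1/2}.
\]
For small $\ve$, take $\delta=\ve^{1/(4m)}$. For the remaining $\ve$, the bound follows from \eqref{basic}.
\end{proof}

\subsection{Bounds of the density and of the velocity gradient}

\begin{proof}[Proof of Theorem \ref{apriori}{\rm(iii)}]
We proceed in three steps.

\smallskip
1. \emph{A representation formula.} Let $s<t\le s+1$ and $\bar F=\int_X^{X+1}F\dd y$. By \eqref{lag},
\[
F_x=\partial_t\Big(\frac u{r^m}\Big)+\frac{mu^2}{r^n}.
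\]
Hence, if $x\le X+1$ and $r(x,\cdot)\ge\delta$ on $[s,t]$, then $\int(F(x,\cdot)-\bar F)\dd\tau$ is bounded by $C(\delta,X)$ on every subinterval of $[s,t]$. Put $Y(t)=\exp(-\beta^{-1}\int_s^t\bar F)$. Solving $\beta v_t=Fv+be$ gives
\[
v(x,t)Y(t)\asymp v(x,s)+\int_s^te(x,\tau)Y(\tau)\dd\tau ,
\]
where $\asymp$ means that the ratio is bounded above and below by constants depending on $\delta$ and $X$.

Integrate this over $x\in[X,X+1]$ and use \eqref{basic}. We get $C^{-1}\le Y(t)\le C(1+\int_s^tY)$, so $Y\asymp1$ by Gr\"onwall's inequality. Thus, whenever $x\le X$ and $r(x,\cdot)\ge\delta$ on $[s,t]$,
\begin{equation}\label{rep}
v(x,t)\asymp v(x,s)+\int_s^te(x,\tau)\dd\tau .
\end{equation}
For $x\in[\ve,X]$ we may take $\delta=r_*(\ve)$. Then (i), the initial bounds, and iteration over unit intervals give the first assertion.

\smallskip
2. \emph{The Eulerian upper bound.} Suppose that $\delta\le r(x,t)\le L$, and take $X=X(L)$. By \eqref{holder}, there is $\tau_0=\tau_0(\delta,L)\in(0,1]$ such that $r(x,\cdot)\ge\delta/2$ on $[t-\tau_0,t]\cap[0,\infty)$.

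If $t\le\tau_0$, then \eqref{rep} gives $v(x,t)\ge v(x,0)/C\ge1/C$. If $t>\tau_0$, then \eqref{rep} and Jensen's inequality give
\[
v(x,t)\ge\frac{\tau_0}C\exp\Big(-\frac1{\tau_0}\int_{t-\tau_0}^t|\log e(x,\tau)|\dd\tau\Big).
\]
The integral is bounded by \eqref{ent} and \eqref{basic}, because
\[
|\log e(x,\tau)|\le\int_X^{X+1}|\log e|\dd y+\int_{\delta/2}^{r(X+1,\tau)}|\partial_r\log e|\dd r .
\]

\smallskip
3. \emph{The velocity gradient.} By (i) and Step 2, the functions $u^2$, $\rho|u|^3$ and $P^2\le C\rho e^2$ are bounded in $L^1([\delta,L]\times I)$ for all $0<\delta<L$. For $\eta\in C_c^\infty((0,\infty))$,
\[
\ddt\int\tfrac12\rho u^2\eta^2\dd V+\beta\int\eta^2\omega^2\dd V=\int\Big(\eta^2P\omega+2\eta\eta'\big(\tfrac12\rho u^3-uF\big)\Big)\dd V .
\]
Young's inequality now bounds $\eta\omega$ in $L^2$, and $u_r=\omega-mu/r$.
\end{proof}

\subsection{Uniform integrability along particle paths}

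\begin{proof}[Proof of Theorem \ref{apriori}{\rm(iv)}]
By approximation, we may replace $(e-M)_+$ by a smooth convex function $h(e)$ with $0\le h'\le1$ and $0\le h\le e$. With $D_t=\partial_t+u\partial_r$,
\[
\rho D_th-\kappa\Delta h\le|\cD-P\omega| .
\]
By (iii), the right side is bounded in $L^1$ on compact sets away from the origin.

Put $r_1=r(x,t)$, $r_2=r(y,t)$, $\ell=\sup_I(r_2-r_1)$, and
\[
\pi(r,t)=\big(r_2-\max\{r,r_1\}\big)_+ .
\]
Then $0\le\pi\le\ell\le C(X)$ and $\pi_r\le0$. Since $\eta'\ge0$,
\[
\Delta(\eta\pi)\le\pi\Delta\eta+\eta\,(\delta_{r_2}-\delta_{r_1}),
\]
where $\delta_{r_i}$ is the Dirac mass in the variable $r$. For $r<r_2$ we have $D_t\pi=u(r_2,t)-u(\max\{r,r_1\},t)$. On the support of $\eta$, this is at most $\ell^{1/2}$ times a local $L^2$ norm of $u_r(\cdot,t)$ in absolute value.

Test the inequality for $h$ with $\eta\pi$ on $I$. The Dirac masses give the two path integrals in the statement, multiplied by $\kappa$. The term $\rho h\eta D_t\pi$ contributes at most $C\ell^{1/2}$, by \eqref{basic} and (iii). The remaining terms are the endpoint values of $\int\rho h\eta\pi\dd V$ and the integrals of $\rho hu\eta'\pi$, $h\pi\Delta\eta$ and $|\cD-P\omega|\eta\pi$. Each is at most $C\ell$, by \eqref{basic}, (i) and (iii).
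\end{proof}

\section{Global Weak Solutions including the Origin}\label{s:limit}

We now prove Theorem \ref{thm1}. Limits are taken along a diagonal subsequence, and $T<\infty$ is arbitrary.

\subsection{Particle paths and compactness}
By \eqref{holder} and Theorem \ref{apriori}(iii), $V_j\to V$ locally uniformly in $\{x>0,\ t\ge0\}$. Also $v_j\to v=V_x$ weakly-$*$ in $L^\infty_{\loc}$, and $v$ is locally bounded below. Define $r=(nV)^{1/n}$ and $\ur(t)=\lim_{x\to0}r(x,t)$.

By \eqref{holder}, $V(x,\cdot)\to\ur^n/n$ as $x\to0$, uniformly and weakly in $H^1(0,T)$. This gives the bound on $(\ur^n)'$. We have $\ur\le C$ by \eqref{basic}, and $\ur(0)=0$ because $\rho_0>0$. The map $(x,t)\mapsto(r(x,t),t)$ is a homeomorphism onto $\{r>\ur(t)\}$.

Let $K=[\ve,X]\times[0,T]$. On $K$, the sequence $u_j$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^6$, and $\partial_tu_j$ is bounded in $L^2_tH^{-1}_x$. The sequence $e_j$ is bounded in $L^2(K)$. So $\partial_xe_j=e_j\,\partial_x\log e_j$ is bounded in $L^1(K)$ by \eqref{ent}, and $\partial_te_j$ is bounded in $L^1_tH^{-2}_x$ by \eqref{lag}. The Aubin--Lions--Simon lemma \cite[Corollary 4]{S} and interpolation give
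\[
u_j\to u\ \text{ in }L^4(K),\qquad e_j\to e\ \text{ in }L^q(K)\ \text{ for }q<2 .
\]
By Fatou's lemma and \eqref{ent}, $e>0$ almost everywhere.

Theorem \ref{apriori}(ii) controls $E_j$ on $\{x<\ve\}$. On the same set, $\iint r_j^mE_j|u_j|\le\|r_j^mE_j\|_{L^2}\|u_j\|_{L^2}$ is small as well. Therefore
\begin{equation}\label{strong}
(u_j,\ u_j^2,\ e_j,\ r_j^mu_j^3,\ r_j^me_ju_j)\to(u,\ u^2,\ e,\ r^mu^3,\ r^meu)\quad\text{in }L^1\big((0,X)\times(0,T)\big).
\end{equation}
We may also assume that $(u_j,e_j)(x,\cdot)\to(u,e)(x,\cdot)$ in $L^2(0,T)\times L^1(0,T)$ for almost every $x$.

Transfer $(1/v,u,e)$ to $\cF$ to define $(\rho,u,e)$ there, and put $\rho=0$ in the cavity. Two kinds of integrals now converge.
\begin{itemize}
\item Integrals against $\rho_j\dd V=\mathrm dx$ converge by \eqref{strong}.
\item Integrals of $u_j$, $u_j^2$, $e_j$ or $\log e_j$ against $\mathrm dV=v_j\dd x$ over $K$ converge, since one factor converges in $L^1$ and the other weakly-$*$. For $\log e_j$ we use its bound in $L^2(K)$, which follows from \eqref{ent} and \eqref{basic}.
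\end{itemize}
The first fact gives the mass equation. It also gives $\rho_j(\cdot,t)\to\rho(\cdot,t)$ weakly-$*$ on compact subsets of $(0,\infty)$.

By Theorem \ref{apriori}(iii), $u_j$ converges weakly in $L^2(0,T;H^1_{\loc}((0,\infty)))$ in the Eulerian variable. By the second fact, the limit equals $u$ on $\cF$. We use it to extend $u$ to the cavity. Theorem \ref{thm1}(iii) follows, and by lower semicontinuity
\begin{equation}\label{uweight}
\int_I\!\int_0^Lr^{2m-1}u^2\dd r\dd t\le C(L).
\end{equation}
In particular, $\U\in L^1_{\loc}(\Omega_\infty)$.

The entropy inequality follows from \eqref{ent}. For the terms in $u$ and $e$ we use Fatou's lemma, and for $G(\rho)$ we use convexity. The dissipation is lower semicontinuous under convergence in distributions on $\cF$, because $\alpha^2/e=\sup_{z\in\R}(2z\alpha-z^2e)$. In particular, for almost every $t$ with $\ur(t)>0$, the function $\log e(\cdot,t)$ is $H^1$ up to the interface. So $e(\ur(t)+,t)$ exists and is positive.

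\subsection{The momentum equation}
Let $\varphi$ be a smooth odd test function, and fix $\eta\in C_c^\infty([0,\infty))$ with $\eta=1$ near $0$. The function
\[
\varphi^j=\varphi-\varphi(a_j,t)(a_j/r)^m\eta(r)
\]
vanishes at $r=a_j$, so it is admissible in \eqref{M}. Since $\varphi(a_j,t)=O(a_j)$, on $r\ge a_j$ we have:
\begin{itemize}
\item $\varphi^j-\varphi$ and its time derivative are $O(a_j)$;
\item $(\varphi^j-\varphi)_r=O((a_j/r)^n)$;
\item $\dv(\varphi^j-\varphi)$ and its $r$-derivative are $O(a_j^n)$.
\end{itemize}
By \eqref{strong} and dominated convergence, the terms of \eqref{M} that contain $\rho_j$ converge. By Theorem \ref{apriori}(i), $r^mu_j$, extended by zero, is bounded in $L^2((0,L)\times(0,T))$. So the viscous term converges too, and \eqref{M} holds for the limit.

In the cavity, \eqref{M} reduces to $\omega_r=0$. Hence $u=c_1(t)r+c_2(t)r^{-m}$ there, and \eqref{uweight} forces $c_2=0$. Let $x\to0$ in $V_t(x,t)=(r^mu)(x,t)$, using the continuity of $u(\cdot,t)$. We obtain $(\ur^n/n)'=c_1\ur^n$ almost everywhere on $\{\ur>0\}$. This is the first formula in \eqref{hole}.

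\subsection{The energy equation}
Define $e$ in the cavity by \eqref{hole}. Then $W(\cdot,t)$ is continuous across the interface. Since $\beta+m\lambda=n\zeta$,
\begin{equation}\label{noflux}
W_r+m\lambda\frac{u^2}r=0\qquad\text{in the cavity}.
\end{equation}
Moreover $\int_0^{\ur}r^{2m-1}E\dd r\le C\ur^{2m}E(\ur+,t)$. The right side is integrable in time, by the path estimate in Theorem \ref{apriori}(i) and Fatou's lemma. Together with Theorem \ref{apriori}(i)--(ii), this proves Theorem \ref{thm1}(ii) and the integrability required in Definition \ref{def}.

Let $\phi$ be a test function with $\phi_r=0$ near $r=0$. For $x\in(0,\frac12)$, test the approximate energy equation with $\phi(\max\{r,r_j(x,t)\},t)$. Write $\mathcal I_j(x)$ for the left side of \eqref{E} with both integrals restricted to $r>r_j(x,t)$. After an integration by parts,
\[
\mathcal I_j(x)+\int_0^T(r^m\phi_rW)_j(x,t)\dd t=-\int_0^T\big(\cE(\phi_t+u\phi_r)\big)_j(x,t)\dd t-(\cE\phi)_j(x,0).
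\]
We have $|\phi_r|\le Cr^m$ and $\cE^2\le C\cE$. By Theorem \ref{apriori}(i)--(ii), the integral on the right is therefore $O(|\log x|^{-1/4})$, uniformly in $j$. The last term tends to zero when $j\to\infty$ and then $x\to0$.

For almost every $x$, the left side converges as $j\to\infty$. Letting $x\to0$ through such values, we obtain
\begin{equation}\label{almost}
\mathcal I(0)+\lim_{x\to0}\int_0^T(r^m\phi_rW)(x,t)\dd t=0,
\end{equation}
where $\mathcal I(0)$ is the left side of \eqref{E} restricted to $\cF$.

The integrand in \eqref{almost} converges for almost every $t$ to $(r^m\phi_rW)(\ur(t),t)$, read as zero when $\ur(t)=0$. It is also uniformly integrable. Indeed, the part containing $u^2$ is dominated by a multiple of $\sup_{r\in\operatorname{supp}\phi_r}u^2\in L^1(0,T)$. For the part containing $e$, choose $\eta=1$ on $\operatorname{supp}\phi_r$ in Theorem \ref{apriori}(iv) and let $j\to\infty$. For almost all $x<y$,
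\[
\int_0^T\big(\eta r^m(e-M)_+\big)(x,t)\dd t\le\int_0^T\big(\eta r^m(e-M)_+\big)(y,t)\dd t+C\sup_{t\le T}\big(r(y,t)-\ur(t)\big)^{1/2}.
\]
The right side does not depend on $x$. It can be made arbitrarily small by choosing first $y$ small and then $M$ large.

By Vitali's theorem, the limit in \eqref{almost} equals $\int_0^T(r^m\phi_rW)(\ur(t),t)\dd t$. By \eqref{noflux},
\[
(r^m\phi_rW)(\ur(t),t)=\int_0^{\ur(t)}\Big(W\Delta\phi-m\lambda\frac{u^2}r\phi_r\Big)\dd V .
\]
This is exactly the contribution of the cavity to \eqref{E}. Hence \eqref{E} holds.

\subsection{Large-time behaviour}
Let $t_k\to\infty$ and $I_k=[t_k,t_k+1]$. The dissipation over $I_k$ tends to zero. Recall that $(u/r)_r=\sigma/r$. By the Cauchy--Schwarz inequality and Theorem \ref{thm1}(ii), the oscillations of $u/r$ and $\log e$ over $\max\{\delta,\ur(t)\}<r<L$ tend to zero in $L^1(I_k)$, for all $\delta$ and $L$.

For each $X\ge1$ and almost every $t$, the entropy bound gives a particle $x\in[X,2X]$ at which $u^2+\psi(e)\le C/X$. We compare with this particle and let $X\to\infty$. It follows that $u$ and $\log e$ tend to zero in $L^1(I_k;L^\infty)$ on the sets above. By \eqref{hole}, the same is true of $u$ on all of $\delta<r<L$. The uniform integrability in Theorem \ref{apriori}(i)--(ii) then gives the last assertion of Theorem \ref{thm1}(iv).

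Let $\rho_\infty$ be any local weak-$*$ limit of $\rho(\cdot,t_k+\cdot)$ on $(0,\infty)\times(0,1)$. In \eqref{M}, with $\varphi$ supported away from the origin, only the pressure term survives in the limit. So $\partial_r\rho_\infty=0$. Since $\int G(\rho_\infty)\dd V<\infty$, we conclude that $\rho_\infty=1$.

The mass equation gives equicontinuity in time, and the bound on $G(\rho)$ prevents concentration of mass. Hence $\rho(\cdot,t)\to1$ in distributions. As $\rho$ vanishes in the cavity, $\ur(t)\to0$. This completes the proof of Theorem \ref{thm1}. \qed

\section{Formation of a Cavity}\label{s:cav}

We now prove Theorem \ref{thm2}. Throughout this section $\zeta=0$, so that $\beta=2m\mu/n$ and $\cD=\beta\sigma^2$.

\subsection{The data and the free boundary problem}
Label the particles by $\xi\ge0$, with mass element $\mathrm dx=\mathfrak m(\xi)\dd\xi$. Choose smooth functions $\mathfrak m>0$, $r_0$, $u_0$, $e_0$ of $\xi$, with $r_0'>0$ and $e_0>0$ for $\xi>0$, such that
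\[
(\mathfrak m,r_0,u_0,e_0)=
\begin{cases}
\big(1,\ \exp(-\xi^{-1/2}),\ 1+\xi,\ r_0^n\big)&\text{for }\xi\le1,\\
(\xi^m,\ \xi,\ 0,\ 1)&\text{for }\xi\ge2 .
\end{cases}
\]
Put $v_0=r_0^mr_0'/\mathfrak m$ and $\rho_0=1/v_0$. Near the origin these are the data \eqref{example}. Since $|\log v_0|+|\log e_0|\le C\xi^{-1/2}$ for $\xi\le1$, they satisfy \eqref{data}.

The unknowns are $r(\xi,t)$ and $e(\xi,t)$. In terms of them,
\[
u=r_t,\qquad v=\frac{r^mr_\xi}{\mathfrak m},\qquad\sigma=\frac{u_\xi}{r_\xi}-\frac ur,\qquad\omega=\sigma+\frac{nu}r=\frac{v_t}v .
\]
Let $\partial^*f=\mathfrak m^{-1}(\mathfrak mf)_\xi$. System \eqref{rad}, with zero normal stress and zero heat flux on the inner boundary, reads
\begin{equation}\label{FB}
u_t=\partial^*A+B,\qquad e_t=\partial^*Q+S,\qquad A=Q=0\ \text{ at }\xi=0,
\end{equation}
where
\[
A=\frac{\beta v\sigma-be}{r_\xi},\qquad B=\frac{\beta v\sigma+mbe}r,\qquad Q=\frac{\kappa ve_\xi}{r_\xi^2},\qquad S=\beta v\sigma^2-be\omega .
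\]
For a pair $(r,e)$, define the residuals $\cR_1=u_t-\partial^*A-B$ and $\cR_2=e_t-\partial^*Q-S$.

\subsection{Approximate solutions of arbitrary order}
Let $\ell=t+\min\{r_0,1\}$. For $f$ smooth on $[0,2]\times(0,T]$, we write $f=\cO(g)$ if
\[
|\partial_\xi^i\partial_t^qf|\le C_{i,q,\ve}\,t^{-q-\ve}g\qquad\text{for all }i,q\ge0\text{ and }\ve>0 .
\]
Such bounds are preserved by $\partial_\xi$ and can be multiplied.

We start from free streaming, $\bar r=r_0+tu_0$. Bars denote the quantities formed from $\bar r$. For small $T$ and $\xi\le2$, we have $\bar r\asymp\ell$ and $\bar r_\xi\ge\ell/C$. Every derivative of $r_0$ is $O(r_0^{1-\ve})$, and $r_0^{1-\ve}\le C\ell t^{-\ve}$. Hence $\bar r^{\pm1}$ and $\bar r_\xi^{\pm1}$ are $\cO(\ell^{\pm1})$. It follows that $\bar v^{\pm1}=\cO(\ell^{\pm n})$ and $\bar\sigma,\bar\omega=\cO(1/\ell)$. With no loss of $t^{-\ve}$, we also have
\begin{equation}\label{sharp}
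\frac{|\bar u_\xi|}{\bar r_\xi}+\frac{|\bar u|}{\bar r}\le\frac C\ell,\qquad\frac{\bar v(s)}{\bar v(t)}\le C\Big(\frac{\ell(s)}{\ell(t)}\Big)^m\quad\text{for }s\le t .
\end{equation}
Let $\bar e$ solve the energy equation without conduction:
\[
\bar e(t)=e_0\Big(\frac{v_0}{\bar v(t)}\Big)^b+\beta\int_0^t\Big(\frac{\bar v(s)}{\bar v(t)}\Big)^b(\bar v\bar\sigma^2)(s)\dd s .
\]
Then $\bar e=\cO(\ell^m)$. In the first term, the powers of $1/\xi$ produced by differentiation are absorbed by $e_0=r_0^n$. By \eqref{sharp}, the integrand is at most $C\bar v(t)\ell(t)^{-m\gamma}\ell(s)^{m\gamma-2}$. Since $m\gamma>1$ and $e_0\le Cv_0$, we get
\begin{equation}\label{ebar}
0\le\bar e\le C\bar v/\ell .
\end{equation}

\begin{lemma}\label{approx}
For every $N$ there are $T>0$ and a smooth pair $(\tilde r,\tilde e)$ on $[0,\infty)\times(0,T]$ such that
\[
\tilde r-\bar r=\cO(t^2),\qquad\tilde e-\bar e=\cO(\ell^mt),\qquad\cR_1,\cR_2=\cO(t^N).
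\]
These four functions vanish for $\xi\ge2$. At $\xi=0$ we have $\tilde r=t$ and $A=Q=0$.
\end{lemma}

\begin{proof}
For $(\bar r,\bar e)$ we have $\cR_1=\cO(\ell^{m-1})$ and $\cR_2=\cO(\ell^{2m-1})$. Suppose that $(r,e)$ satisfies the first two bounds of the lemma and that $\cR_1,\cR_2=\cO(\ell^{m-1}t^k)$ for some $k\ge0$. After decreasing $T$, the functions $r$, $r_\xi$, $v$, $\sigma$, $\omega$, $e$ obey the same $\cO$-bounds as their barred versions.

First add to $e$ the function
\[
\theta=-\int_0^t\Big(\frac{v(s)}{v(t)}\Big)^b\cR_2(s)\dd s=\cO(\ell^{m-1}t^{k+1}).
\]
It is $\cO(\ell^mt)$ because $t\le\ell$ when $k\ge1$, and because $\cR_2=\cO(\ell^m)$ when $k=0$. Since $\theta_t+b\omega\theta=-\cR_2$, the new second residual is
\[
-\partial^*(\kappa v\theta_\xi/r_\xi^2)=\cO(\ell^{m-1}t^{k+1}).
\]
The first residual changes by $\cO(\ell^{m-2}t^{k+1})$, so it is still $\cO(\ell^{m-1}t^k)$.

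Next add to $r$ the function $z=-\int_0^t(t-s)\cR_1(s)\dd s=\cO(t^{k+2})$. The relative changes of $r$, $r_\xi$ and $v$ are $\cO(t^{k+1})$. The changes of $\sigma$ and $\omega$ are $\cO(t^{k+1}/\ell)$. So $A$, $B$, $Q$, $S$ change by $\cO(\ell^{m-1}t^{k+1})$. Since $z_{tt}=-\cR_1$, both residuals are now of this order. Induction on $k$ gives the bounds.

For $\xi\ge2$, the pair $(\bar r,\bar e)=(\xi,1)$ is an exact solution, so all corrections vanish there. At $\xi=0$, the pair $(\bar r,\bar e)$ agrees to infinite order with $(t(1+\xi),0)$, for which $A=B=Q=S=0$. Hence the residuals and all corrections vanish to infinite order at $\xi=0$.
\end{proof}

By \eqref{sharp} and \eqref{ebar}, we may decrease $T=T(N)$ so that, for all $\xi\ge0$,
\begin{equation}\label{struct}
\begin{gathered}
\frac12\le\frac{\tilde r}{\bar r},\ \frac{\tilde r_\xi}{\bar r_\xi}\le2,\qquad
\frac{|\tilde u_\xi|}{\tilde r_\xi}+\frac{|\tilde u|}{\tilde r}+\frac{|\tilde e|}{\tilde v}\le\frac{C_0}t,\\
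\frac{\tilde v}{\ell^2}+\frac{\tilde v}{\tilde r_\xi^2}+\frac{|\tilde v_\xi|+\ell|\tilde e_\xi|}{\tilde v}\le t^{-1/4},\qquad
|\partial_t(\tilde r,\tilde r_\xi,\tilde u,\tilde u_\xi,\tilde e,\tilde e_\xi)|\le t^{-2}.
\end{gathered}
\end{equation}
The constant $C_0$ does not depend on $N$. This is essential in the next step.

\subsection{The linearized problem}
Let $(z,\theta)$ be a perturbation of $(\tilde r,\tilde e)$. Put $w=z_t$ and $J=(z,z_\xi,w,w_\xi,\theta,\theta_\xi)$. Let $A'$, $B'$, $Q'$, $S'$ be the linearizations of $A$, $B$, $Q$, $S$ at $(\tilde r,\tilde e)$, applied to $J$. We consider
\begin{equation}\label{lin}
\begin{gathered}
w_t=\partial^*(A'+f_1)+B'+f_2,\qquad\theta_t=\partial^*(Q'+f_3)+S'+f_4,\\
A'+f_1=Q'+f_3=0\quad\text{at }\xi=0 .
\end{gathered}
\end{equation}
With $L^2=L^2((0,\infty),\mathrm dx)$, define
\[
\|f\|_k=\sup_{0<t\le T}t^{-k}\|f(t)\|_{L^2\cap L^\infty}+\|t^{-k}f_t\|_{L^2(0,T;L^2)} .
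\]

\begin{lemma}\label{linear}
There is $N_0$, independent of $N$, with the following property. If $k\ge2N_0$ and $\|f\|_k<\infty$, then \eqref{lin} has a solution, depending linearly on $f$, with $\|J\|_{k-N_0}\le C\|f\|_k$. The constant $C$ does not depend on $T\le T(N)$.
\end{lemma}

\begin{proof}
All constants and exponents below depend only on the data, the coefficients and \eqref{struct}. Suppose first that $f$ vanishes for small $t$. We then solve from a positive time with zero data. The system is uniformly parabolic in $(w,\theta)$, with bounded coefficients and a memory term through $z$. The Galerkin method gives a unique solution such that $(w,\theta)$ and $(w_t,\theta_t)$ lie in $L^\infty_tL^2\cap L^2_tH^1$.

\smallskip
1. \emph{The energy estimate.} Write $h=\tilde r_\xi$ and $v=\tilde v$, and put
\[
Y=\frac{|z|}\ell+\frac{|z_\xi|}h,\qquad Z=\frac{|w|}\ell+\frac Yt+\frac{|\theta|}v .
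\]
The linearization of $v$ is $O(vY)$. Those of $\sigma$ and $\omega$ are $w_\xi/h+O(Z)$. Hence, by \eqref{struct},
\begin{equation}\label{lincoef}
\begin{gathered}
A'=\frac vh\Big(\beta\frac{w_\xi}h+O(Z)\Big),\qquad Q'=\frac v{h^2}\big(\kappa\theta_\xi+O(|\tilde e_\xi|Y)\big),\\
\ell|B'|+t|S'|\le Cv\Big(\frac{|w_\xi|}h+Z\Big).
\end{gathered}
\end{equation}
The logarithmic time derivatives of $v$, $h$, $\ell$ are $O(1/t)$. These three functions lie between fixed positive and negative powers of $t$.

Let $\mathcal G=\int vw_\xi^2h^{-2}\dd x$. We test the first equation with $w$, use $z_t=w$, and test the second equation with $t\theta/v$. For a fixed exponent $N_1$, this gives
\begin{align*}
\ddt\int w^2\dd x&\le-\beta\mathcal G+C\int vZ^2\dd x+Ct^{-N_1}\|f\|_{L^2}^2,\\
\ddt\int\frac vt\Big(\frac{z^2}{\ell^2}+\frac{z_\xi^2}{h^2}\Big)\dd x&\le\mathcal G+C\int vZ^2\dd x,\\
\ddt\int\frac{t\theta^2}v\dd x+\kappa t\int\frac{\theta_\xi^2}{h^2}\dd x&\le\mathcal G+C\int vZ^2\dd x+Ct^{-N_1}\|f\|_{L^2}^2 .
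\end{align*}
In the last line, the errors from the conduction term were bounded by means of \eqref{struct}:
\[
\frac t{h^2}\Big(\frac{v_\xi^2}{v^2}\theta^2+\tilde e_\xi^2Y^2\Big)\le\frac{\theta^2}v+\frac{vY^2}{t^2}\le vZ^2 .
\]
Let $\mathcal Y$ be the first of the three differentiated integrals plus $\beta/4$ times the other two. Since $v/\ell^2\le1/t$, we have $\int vZ^2\dd x\le C\mathcal Y/t$. Therefore
\begin{equation}\label{gron}
\mathcal Y'+\frac\beta2\mathcal G+\frac{\beta\kappa t}4\int\frac{\theta_\xi^2}{h^2}\dd x\le\frac{C_1}t\mathcal Y+Ct^{-N_1}\|f\|_{L^2}^2 .
\end{equation}

We say that a quantity is \emph{controlled} in a norm if, for $k$ above a fixed threshold, $t^{-k+c}$ times that quantity has norm at most $C\|f\|_k$, for a fixed $c$. Multiply \eqref{gron} by $t^{-p}$ with $p=2k-N_1>C_1$ and integrate. This shows that $(z,z_\xi,w,\theta)$ is controlled in $L^\infty_tL^2$ and that $J$ is controlled in $L^2_tL^2$.

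\smallskip
2. \emph{Time derivatives.} The triple $(z_t,w_t,\theta_t)$ solves \eqref{lin} with forcing $f_t+O(t^{-c}|J|)$. By \eqref{gron}, $J_t$ is controlled in $L^2_tL^2$, and $(w_t,\theta_t)$ is controlled in $L^\infty_tL^2$. Integrating $J_t$ in time controls $J$ in $L^\infty_tL^2$.

\smallskip
3. \emph{Pointwise bounds.} By Step 2, $(z,w,\theta)$ is controlled in $L^\infty_tH^1$, and hence in $L^\infty$. By the equations, so are $A'+f_1$ and $Q'+f_3$. Now \eqref{lincoef} gives
\[
|\partial_tz_\xi|=|w_\xi|\le\frac Ct|z_\xi|+Ct^{k-c}\|f\|_k .
\]
For large $k$, Gr\"onwall's inequality controls $z_\xi$ and $w_\xi$ in $L^\infty$. The formula for $Q'$ then controls $\theta_\xi$.

\smallskip
A general $f$ is the limit in $\|\cdot\|_{k-1}$ of $\chi(t/\tau)f$ as $\tau\to0$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. It remains to choose $N_0$ larger than the total loss and all the thresholds.
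\end{proof}

\subsection{The exact solution}
The pair $(\tilde r+z,\tilde e+\theta)$ solves \eqref{FB} exactly when $J$ solves \eqref{lin} with
\[
f=\mathcal N(J)-(0,\cR_1,0,\cR_2).
\]
Here $\mathcal N(\xi,t,J)$ is the Taylor remainder of $(A,B,Q,S)$, which vanishes to second order at $J=0$. For $|J|\le t^2$, the bounds \eqref{struct} give $|\partial_J^2\mathcal N|+|\partial_t\partial_J^2\mathcal N|\le Ct^{-N_2}$, with $N_2$ independent of $N$. Hence, on the unit ball of $\|\cdot\|_\nu$ with $\nu\ge2$,
\[
\|\mathcal N(J)-\mathcal N(\hat J)\|_{2\nu-N_2}\le C\|J-\hat J\|_\nu .
\]

Take $\nu=N_0+N_2+2$, and then $N=\nu+N_0+3$. We apply Lemma \ref{linear} with $k=\nu+N_0+1$ and use $\|J\|_\nu\le T\|J\|_{\nu+1}$. The map that sends $J$ to the solution of \eqref{lin} has Lipschitz constant at most $CT$ on the unit ball. It sends $0$ to a point of norm at most $CT$. For small $T$ it therefore has a fixed point.

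This gives a solution $(r,e)$ of \eqref{FB} with $|J|\le t^\nu$. In particular,
\[
\ur(t):=r(0,t)=t+O(t^2).
\]
The functions $u$ and $e$ are bounded, and $(r,u,e)\to(r_0,u_0,e_0)$ pointwise as $t\to0$. Moreover $v/\bar v\to1$ uniformly, and $|u_\xi|/r_\xi+|u|/r\le C/\ell$.

\subsection{Verification of the weak formulation}
We have $\bar\omega\ge-C$, and so $\omega\ge-Ct^{-1/2}$. Testing the second equation in \eqref{FB} with $e_-=\max\{-e,0\}$ gives
\[
\ddt\|e_-\|_{L^2}^2\le Ct^{-1/2}\|e_-\|_{L^2}^2 .
\]
Also $\|e_-\|_{L^2}\le\|e-\bar e\|_{L^2}\to0$ as $t\to0$. Hence $e\ge0$.

Let $\psi_\ve(e)=\int_1^e\frac{z-1}{z+\ve}\dd z$, which increases to $\psi(e)$ as $\ve\to0$. Test \eqref{FB} with $u$ and $\psi_\ve'(e)$, subtracting the far-field pressure $b$ in the momentum equation. This gives
\begin{multline*}
\ddt\Big[\int\Big(\frac{u^2}2+\psi_\ve(e)+b\psi(v)\Big)\dd x+\frac{b\,\ur^n}n\Big]+(1+\ve)\int_{\ur}^\infty\Big(\frac{\beta\sigma^2}{e+\ve}+\frac{\kappa e_r^2}{(e+\ve)^2}\Big)\dd V\\
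=b\int\frac{\ve(e-1)}{e+\ve}\,\omega\dd x .
\end{multline*}
The last integrand is dominated by $C/\ell$ for $\xi\le2$ and by $C|J|^2$ for $\xi\ge2$. Both bounds are integrable in $(\xi,t)$, since $\int_0^T\ell^{-1}\dd t\le C(1+\xi^{-1/2})$.

Integrate from $t=0$ and let $\ve\to0$. We first find that $\int\psi(e)\dd x<\infty$, so $e>0$ almost everywhere. The right side then tends to zero by dominated convergence. Since $G(0)=1$, we obtain Definition \ref{def}(iv). In particular, $e(0,t)>0$ for almost every $t$.

Finally, pass to Eulerian variables and extend the solution to the cavity by $\rho=0$ and \eqref{hole}. There $\mathbb S(\U)=0$ and $\nabla e=0$. For $t>0$, the functions $\U(\cdot,t)$ and $e(\cdot,t)$ are Lipschitz on $\R^n$. Near the origin, $|\nabla\U|\le C/(t+|\x|)$, so $\nabla\U\in L^2_{\loc}(\Omega_T)$.

The equations in \eqref{FB} imply $E_t=\partial^*(uA+Q)$. Since $A=Q=0$ at $\xi=0$, we may test this equation and the momentum equation with $\phi(r(\xi,t),t)$ and $\varphi(r(\xi,t),t)$, and no boundary terms arise. The cavity contributes nothing, because all fluxes vanish there. We integrate the viscous term of the momentum equation and the conduction term by parts once more, and let the initial time tend to zero. This gives \eqref{M} and \eqref{E} for all test functions. The mass equation follows from $r_t=u$. The proof of Theorem \ref{thm2} is complete. \qed

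\begin{thebibliography}{99}
\bibitem{CHZ} G.-Q. G. Chen, Y. Huang and S. Zhu, \emph{Global spherically symmetric solutions of the multidimensional full compressible Navier--Stokes equations with large data}, arXiv:2208.05094.
\bibitem{CZZ} G.-Q. G. Chen, J. Zhang and S. Zhu, \emph{Global regular solutions of the degenerate compressible Navier--Stokes equations with large initial data of spherical symmetry}, arXiv:2512.18545.
\bibitem{F} E. Feireisl, \emph{Dynamics of Viscous Compressible Fluids}, Oxford University Press, 2004.
\bibitem{FB} H. Fujita Yashima and R. Benabidallah, \emph{\'Equation \`a sym\'etrie sph\'erique d'un gaz visqueux et calorif\`ere avec la surface libre}, Ann. Mat. Pura Appl. 168 (1995), 75--117.
\bibitem{GI} P. Germain and T. Iwabuchi, \emph{Self-similar solutions for compressible Navier--Stokes equations}, arXiv:1903.09958.
\bibitem{GH} Y. Gu and X. Huang, \emph{Implosion for the three-dimensional full compressible Navier--Stokes equations}, arXiv:2612.07259.
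\bibitem{H} D. Hoff, \emph{Spherically symmetric solutions of the Navier--Stokes equations for compressible, isothermal flow with large, discontinuous initial data}, Indiana Univ. Math. J. 41 (1992), 1225--1302.
\bibitem{HJ} D. Hoff and H. K. Jenssen, \emph{Symmetric nonbarotropic flows with large data and forces}, Arch. Ration. Mech. Anal. 173 (2004), 297--343.
\bibitem{HS} D. Hoff and J. Smoller, \emph{Non-formation of vacuum states for compressible Navier--Stokes equations}, Comm. Math. Phys. 216 (2001), 255--276.
\bibitem{JJY} F. Jiang, S. Jiang and J. Yin, \emph{Global weak solutions to the two-dimensional Navier--Stokes equations of compressible heat-conducting flows with symmetric data and forces}, arXiv:1204.6450.
\bibitem{J} S. Jiang, \emph{Global spherically symmetric solutions to the equations of a viscous polytropic ideal gas in an exterior domain}, Comm. Math. Phys. 178 (1996), 339--374.
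\bibitem{JZ} S. Jiang and P. Zhang, \emph{On spherically symmetric solutions of the compressible isentropic Navier--Stokes equations}, Comm. Math. Phys. 215 (2001), 559--581.
\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, \emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. 41 (1977), 273--282.
\bibitem{K} S. Kichenassamy, \emph{Fuchsian Reduction}, Birkh\"auser, 2007.
\bibitem{Li} Z. Liang, \emph{Large-time behavior for spherically symmetric flow of viscous polytropic gas in an exterior unbounded domain with large initial data}, arXiv:1405.0569.
\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On the implosion of a compressible fluid II: Singularity formation}, Ann. of Math. 196 (2022), 779--889.
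\bibitem{PS} M. Pierre and D. Schmitt, \emph{Blowup in reaction-diffusion systems with dissipation of mass}, SIAM J. Math. Anal. 28 (1997), 259--269.
\bibitem{S} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.
\bibitem{XY} Z. Xin and H. Yuan, \emph{Vacuum state for spherically symmetric solutions of the compressible Navier--Stokes equations}, J. Hyperbolic Differ. Equ. 3 (2006), 403--442.
\end{thebibliography}
\end{document}
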